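# Stable Nets, Pursuit Games and Topological Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the topology of a compact geodesic space limits the number of cops needed to pursue a robber of equal speed, and we answer two questions of Georgakopoulos. First, every Peano continuum of dimension at least three has a geodesic metric in which no finite number of cops can approach the robber. Second, there is a one-dimensional geodesic space in which two cops can come arbitrarily close to the robber, although no finite number can catch him. Indeed, this is the behaviour of a generic geodesic metric on the Menger curve, and also on every compact connected manifold of dimension at least three. The two-cop strategy adapts a pursuit argument of Bramson, Burdzy and Kendall. We also settle two conjectures of Georgakopoulos, on homogeneous spaces and on simplicial complexes.

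## 1. Introduction

This article concerns two questions about the Lion and Man problem with many lions. Following Mohar (2024), we call the pursuers *cops* and the evader the *robber*. All players move at the same maximal speed in a compact geodesic space $X$. The *cop number* $c(X)$ is the least number of cops who can come arbitrarily close to the robber, and the *catch number* $c_0(X)$ is the least number who can reach him exactly (see Definition 2.1).

Mohar proved that $c(X)$ is finite for every geodesic metric on a compact surface, and conjectured that it is always finite. Georgakopoulos (2023) disproved this, and produced geodesic metrics with infinite cop number on the spheres $S^n$, $n\ge3$. As for the catch number, Iršič, Mohar and Wesolek (2022) found an infinite-dimensional space with $c=1$ and $c_0=\infty$. In his final section, Georgakopoulos asks whether dimension explains these examples.

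**(A)** If every geodesic metric on a compact space $X$ has finite cop number, must $X$ have topological dimension at most $2$?

**(B)** If $c(X)<\infty$ and $c_0(X)=\infty$, must $X$ have infinite topological dimension?

In (A) it is understood that $X$ has at least one geodesic metric. By theorems of Bing (1949) and Moise (1949), this means that $X$ is a *Peano continuum*, that is, a compact, connected, locally connected metrizable space. We show that the answer to (A) is yes (Theorem 3.6), and that the answer to (B) is no, already in dimension one (Theorem 5.2).

Our two-cop strategy draws on Bramson, Burdzy and Kendall (2012), who studied a single Lion in a Euclidean domain in order to rule out shy couplings. Their analysis has two halves. A Man who runs along a *stable rubber band* evades the Lion, because the Lion gains nothing by leaving the band; this depends only on a neighbourhood of the band. Conversely, a Man on whom a pursuing Lion gains no ground must run along a geodesic, an observation that goes back to Alexander, Bishop and Ghrist (2010).

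Sections 2 and 3 resemble the first half. The analogue of the band is a graph, which we call a *stable net*, and we show that a stable net can be installed on any embedded graph of degree at most three by a small local change of the metric. The closest earlier construction is the "hat" of Georgakopoulos (2023), who builds a space around a graph by attaching tall cones, and who uses the shadows of Aigner and Fromme (1984) on behalf of the robber. We use shadows in the same way. Here, however, the space is prescribed and need not be built from cells. The required graphs are found with a theorem of Distel (2023) and Liu (2025) on excluded minors.

Section 4 develops the second half. One cop forces the robber to follow a nearly geodesic path, and another intercepts him. This division of labour was used on hyperbolic manifolds by Iršič, Mohar and Wesolek (2024).

Section 5 combines these results. If $X$ has the disjoint arcs property, then a generic geodesic metric on $X$ has $c\le2$ and $c_0=\infty$. Georgakopoulos also asks whether each space has *some* metric with finite cop number. Our theorem answers this for continua with the disjoint arcs property; we do not settle it for all Peano continua.

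Section 6 contains examples. Two of them decide conjectures of Georgakopoulos (2023): a homogeneous space can have infinite cop number, while a finite simplicial complex with its simplicial metric has finite catch number. A lemma on embedded graphs is proved in the appendix.

## 2. Stable nets

In this section we specify the game, describe two ways of changing a metric, and introduce stable nets. Throughout, $X$ is a Peano continuum with more than one point. A *geodesic* is a shortest path, and dimension means covering dimension. Graphs are finite, and are called *subcubic* if all their degrees are at most $3$.

**Definition 2.1** (Mohar, 2024). The robber chooses the initial positions of all players, and positive step lengths $\tau_1,\tau_2,\dots$ with infinite sum. In step $n$ he moves a distance of at most $\tau_n$. Each cop, having seen this move, then moves a distance of at most $\tau_n$. The *gap* is the distance from the robber to the nearest cop at the end of a step. The cops *approach* the robber if the infimum of the gaps is $0$, and *catch* him if some gap is $0$. The least numbers of cops who have strategies to approach him and to catch him are denoted by $c(X,d)$ and $c_0(X,d)$.

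Let $\mathcal M(X)$ be the set of geodesic metrics that induce the topology of $X$, with the uniform distance $\|d-d'\|$. A subset is *residual* if it contains a countable intersection of dense open sets.

**Lemma 2.2.** *The space $\mathcal M(X)$ is completely metrizable. In particular, its residual subsets are dense.*

*Proof.* By compactness, the continuous pseudometrics for which every pair of points has a midpoint form a closed subset of $C(X\times X)$. Such a pseudometric belongs to $\mathcal M(X)$ exactly when it is positive off the diagonal. The complement of the diagonal is a countable union of compact sets, and positivity on a compact set is an open condition. So $\mathcal M(X)$ is a $G_\delta$ subset of a complete space. ∎

Given $d\in\mathcal M(X)$ and a bounded Borel function $w\ge1$, define the *cost* of a rectifiable path $\gamma$ to be $\int_\gamma w\,ds$. Let $d_w(x,y)$ be the infimum of the costs of paths from $x$ to $y$. This is a length metric, bi-Lipschitz equivalent to $d$, so $d_w\in\mathcal M(X)$.

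Our second operation makes travel along a graph cheaper. We say that two metrics *agree near* $x$ if they coincide on $V\times V$ for some neighbourhood $V$ of $x$.

**Lemma 2.3.** *Let $d_1\in\mathcal M(X)$, let $G\subset X$ be a connected graph, and let $\rho\in\mathcal M(G)$ satisfy $\rho\le d_1$ on $G$. Put*
$$
d'(x,y)=\min\Big\{d_1(x,y),\ \min_{a,b\in G}\big[d_1(x,a)+\rho(a,b)+d_1(b,y)\big]\Big\}.\tag{2.1}
$$
*Then $d'\in\mathcal M(X)$, $d'=\rho$ on $G$, and $d'$ agrees with $d_1$ near every point outside $G$.*

*Proof.* A portion of a route that joins two points of $G$ can be replaced by a $\rho$-geodesic at no extra cost. This gives the triangle inequality, and shows that $d'=\rho$ on $G$. The function $d'$ is continuous and vanishes only on the diagonal. An optimal route is a concatenation of geodesics, so its halfway point is a midpoint. Finally, near a point outside $G$, the second term in (2.1) is bounded away from zero. ∎

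**Definition 2.4.** Let $d\in\mathcal M(X)$. Let $G\subset X$ be a connected graph such that the restriction $\rho$ of $d$ to $G$ is geodesic, and let $U\ne X$ be an open set containing $G$. We call $G$ a *stable net supported in $U$* if there is a closed set $S\subset X\times G$ with the following properties. When $(x,s)\in S$, we call $s$ a *shadow* of $x$.

(S1) Each point of $G$ has itself as its only shadow. Each point outside $U$ has every point of $G$ as a shadow.

(S2) If $s$ is a shadow of $x$, then every $x'\in X$ has a shadow $s'$ with $\rho(s,s')\le d(x,x')$.

In words, the shadow of a cop can keep up with her without leaving the net. Taking $x'\in G$ in (S2) gives
$$
\rho(s,z)\le d(x,z)\qquad\text{for all }(x,s)\in S,\ z\in G.\tag{2.2}
$$
Like the stability of a rubber band, the stability of a net is a local property.

**Lemma 2.5.** *Suppose that $G$ is a stable net for $d$, supported in $U$.*

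*(i) If $d'\in\mathcal M(X)$ agrees with $d$ near each point of $\overline U$, then $G$ is a stable net for $d'$, with the same $\rho$, $U$ and $S$.*

*(ii) The metrics for which $G$ is a stable net with given $\rho$, $U$ and $S$ form a closed subset of $\mathcal M(X)$.*

*Proof.* (i) Cut a $d'$-geodesic from $x$ to $x'$ into short pieces. If they are short enough, the ends of each piece either both lie outside $\overline U$, or lie in a set on which $d'=d$. In the first case we leave the shadow where it is, and in the second we apply (S2). This proves (S2) for $d'$, and hence $d'\ge\rho$ on $G$. Paths in $G$ have the same length in both metrics, so also $d'\le\rho$ on $G$.

(ii) This follows from the compactness of $S$. ∎

Andreae (1984) proved that there are connected cubic graphs of arbitrarily large cop number in the usual game on vertices. For each $k$, fix such a graph $H_k$ on which $k$ cops cannot catch the robber.

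**Lemma 2.6.** *Suppose that $G$ is a stable net, supported in $U$, that is isometric to $H_k$ with all edges of length $\ell$. There is a vertex $v$ of $G$ with the following property. If the robber starts at $v$, if $k$ cops start outside $U$, and if all steps have length $\ell$, then the robber can keep every gap at least $\ell/2$.*

*Proof.* Give all the cops the same vertex as their initial shadow. Choose $v$ so that the robber wins the game on vertices from this position. By (S2), he can update the shadows so that each moves by at most $\ell$ per step.

As in Mohar (2024), round each shadow to a nearest vertex. In case of a tie, choose a vertex equal or adjacent to the previous rounded position. Such a vertex exists, since the new shadow is within $3\ell/2$ of that position. If there is no tie, the two rounded positions are less than $2\ell$ apart. In either case the rounded shadows make legal moves on $H_k$, and the robber plays his winning strategy against them.

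At the end of each step, every rounded shadow is at least $\ell$ from the robber, so every shadow is at least $\ell/2$ from him. Now apply (2.2). ∎

## 3. Continua with stable nets

The main result of this section is Theorem 3.6, which answers question (A). We first show that any embedded subcubic graph can be turned into a stable net. We then show that all such graphs are present when $\dim X\ge3$.

An embedded graph may have cusps, across which a cop could take short cuts. The following lemma, proved in Appendix A, removes them.

**Lemma 3.1.** *Let $d\in\mathcal M(X)$. Let $H$ be a connected subcubic graph with positive edge lengths and path metric $\rho$. Every embedding of $H$ in $X$ is a uniform limit of embeddings $\psi$, each of which satisfies*
$$
\rho(a,b)\le\Lambda\,d(\psi(a),\psi(b)),\qquad a,b\in H,
$$
*for some $\Lambda=\Lambda(\psi)<\infty$.*

**Proposition 3.2.** *Let $d\in\mathcal M(X)$, and let $W\neq X$ be an open set of diameter at most $\sigma$. Let $(H,\rho)$ be as in Lemma 3.1, with diameter $\Delta\in(0,\sigma]$, and suppose that $H$ embeds in $W$. Then there are $d'\in\mathcal M(X)$ and an open set $U$, with $\overline U\subset W$, such that:*

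*(i) $d'$ has a stable net, supported in $U$, that is isometric to $(H,\rho)$;*

*(ii) $\|d'-d\|\le5\sigma$, and $d'$ agrees with $d$ near every point outside $\overline U$.*

*Proof.* By Lemma 3.1, we may identify $H$ with a graph $G\subset W$ on which $\rho$ is at most a constant multiple of $d$. Write $h(x)=d(x,G)$.

There is a retraction $\pi$ of a neighbourhood of $G$ onto $G$ such that
$$
\rho(\pi x,\pi y)\le\Lambda\, d(x,y)
$$
for some constant $\Lambda$. To see this, note that $(G,\rho)$ is bi-Lipschitz equivalent to a polygonal graph $P\subset\mathbb R^3$. The resulting map $G\to P$ is Lipschitz with respect to $d$, and so extends coordinatewise to a Lipschitz map $X\to\mathbb R^3$. Compose this extension with a Lipschitz retraction of a neighbourhood of $P$ onto $P$, and then return to $G$.

Choose $\theta>0$ so small that $\{h\le\theta\}$ lies in $W$ and in the domain of $\pi$, and that
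$$
L:=2\Delta/\theta\ \ge\ \max\{1,2\Lambda\}.
$$
Let $U=\{h<\theta\}$. Put $d_1=d_w$, where $w=L$ on $U$ and $w=1$ elsewhere. Define
$$
S=\{(x,s):h(x)\ge\theta\}\ \cup\ \{(x,s):h(x)\le\theta,\ \rho(s,\pi x)\le\tfrac12Lh(x)\}.
$$
This set is closed and satisfies (S1).

We next verify (S2) with $d_1$ in place of $d$. Let $(x,s)\in S$. If $x'\notin U$, take $s'=s$. Otherwise, consider any rectifiable path from $x$ to $x'$. Let $x''$ be its last point outside $U$, or put $x''=x$ if it has no such point. Since $L\theta/2=\Delta$, in both cases $\rho(s,\pi x'')\le Lh(x'')/2$. Hence
$$
\rho(s,\pi x')-\tfrac12Lh(x')\ \le\ \big(\Lambda+\tfrac12L\big)\,d(x'',x')\ \le\ L\,d(x'',x').
$$
The right side is at most the cost of the path. The left side is therefore at most $d_1(x,x')$. We obtain $s'$ by moving $s$ towards $\pi x'$ through the distance $d_1(x,x')$, stopping early if $\pi x'$ is reached.

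In particular, $\rho\le d_1$ on $G$, and we may define $d'$ by (2.1). Property (S2) holds for each of the three parts of a route in (2.1), and so holds for $d'$. This proves (i).

Since $d_1\ge d$ and $G\subset W$, we have $d'\ge d-\sigma$. For an upper bound, take a $d$-geodesic from $x$ to $y$. If it misses $U$, then $d'(x,y)\le d(x,y)$. Otherwise, its first and last points in $\overline U$ can each be joined to $G$ at cost at most $L\theta=2\Delta$, and so $d'(x,y)\le d(x,y)+5\Delta$. The local agreement in (ii) follows from the choice of $w$ and from Lemma 2.3. ∎

**Definition 3.3.** A point of $X$ is *rich* if every subcubic graph embeds in each of its neighbourhoods.

To find rich points, we use the fact that graphs excluding a fixed minor have Assouad–Nagata dimension at most $2$.

**Proposition 3.4** (Distel, 2023; Liu, 2025). *For each graph $H$ there is a constant $C$ with the following property. Let $\Gamma$ be a graph with positive edge lengths and no $H$-minor, and let $R>0$. The vertices of $\Gamma$ can be coloured with three colours so that $d_\Gamma(v_0,v_m)\le CR$ whenever $v_0,\dots,v_m$ have the same colour and $d_\Gamma(v_{i-1},v_i)\le R$ for all $i$.*

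**Proposition 3.5.** *If $X$ has no rich point, then $\dim X\le2$.*

*Proof.* Fix $d\in\mathcal M(X)$. We can cover $X$ by finitely many compact sets $K$, each contained in an open set $W$ in which some subcubic graph $H$ does not embed. By the sum theorem of dimension theory, it suffices to show that $\dim K\le2$ for each of them.

Let $r>0$ be so small that the closed $2r$-neighbourhood of $K$ lies in $W$. Choose a finite set $P\subset K$ whose open $r$-balls cover $K$. We construct a graph $\Gamma\subset W$, whose edges are geodesics and whose vertices include $P$, such that
$$
d_\Gamma(p,q)=d(p,q)\qquad\text{whenever }p,q\in P\text{ and }d(p,q)\le2r.\tag{3.1}
$$

Start with $P$, and treat these pairs one at a time. For the pair $p,q$, walk along a geodesic $\gamma$ from $p$ to $q$. On meeting an edge of the graph already built, follow that edge to the last point at which $\gamma$ meets it, and then resume $\gamma$. The length is unchanged, because both the edge and $\gamma$ are geodesics. No old edge is dealt with twice, so only finitely many new arcs are traversed. Add them to the graph, subdividing edges as necessary.

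A graph that has a subcubic minor $H$ contains a subdivision of $H$. Hence $\Gamma$ has no $H$-minor, and we may colour it as in Proposition 3.4, with $R=2r$. Divide the points of $P$ of each colour into classes, two points being in the same class if they are linked by a chain of such points with consecutive distances at most $2r$. For each class, form the union of the open $r$-balls centred at its points.

These unions cover $K$, and those of the same colour are disjoint. By (3.1) and the inequality $d\le d_\Gamma$, each has diameter at most $(2C+2)r$. So $K$ has arbitrarily fine finite open covers in which no point lies in more than three sets. Thus $\dim K\le2$. ∎

**Theorem 3.6.** *Suppose that the Peano continuum $X$ has dimension at least $3$ or, more generally, that it has a rich point. Then the metrics $d$ with $c(X,d)=\infty$ are dense in $\mathcal M(X)$.*

*Proof.* By Proposition 3.5, there is a rich point $p$. Fix $d_0\in\mathcal M(X)$, a number $\kappa>0$, and a complete metric on $\mathcal M(X)$. We construct metrics $d_k$, together with stable nets $G_k$ whose supports $U_k$ have disjoint closures that miss $p$.

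At stage $k$, take a small open neighbourhood $W'$ of $p$ that is disjoint from $\overline U_1,\dots,\overline U_{k-1}$. It contains two disjoint copies of $H_k$, and one of them lies in $W=W'\setminus\{p\}$. Apply Proposition 3.2 to $d_{k-1}$, to $W$, and to $H_k$ with equal and sufficiently short edges. This gives $d_k$, $G_k$ and $U_k$. By Lemma 2.5(i), the earlier nets remain stable. By taking $W'$ small enough, we ensure that $d_k$ is within $2^{-k}\kappa$ of $d_{k-1}$ in the complete metric.

The metrics $d_k$ converge to some $d\in\mathcal M(X)$ within $\kappa$ of $d_0$. By Lemma 2.5(ii), every $G_k$ is a stable net for $d$. Lemma 2.6 now gives $c(X,d)>k$ for every $k$. ∎

## 4. Pursuit along taut paths

We now turn to strategies for the cops. A robber on a stable net is hard to intercept because he has a choice of geodesics at each vertex. Proposition 4.3 shows that two cops suffice when there are no such choices.

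**Definition 4.1.** A compact geodesic space is *$\varepsilon$-branching* if it contains two unit-speed geodesics, defined on a common interval $[0,T]$ with $T\ge\varepsilon$, that agree on $[0,\varepsilon]$ and end at least $\varepsilon$ apart. It is *non-branching* if it is not $\varepsilon$-branching for any $\varepsilon>0$.

In a non-branching space, two unit-speed geodesics on $[0,T]$ that agree on a nontrivial initial interval must coincide.

Let $D$ be the diameter of the space, and let $0<a\le D$. We call a $1$-Lipschitz path $\gamma:[-a,D]\to X$ *$\eta$-taut* if
$$
d(\gamma(t-a),\gamma(t))\ge a-\eta\qquad\text{for all }t\in[0,D].
$$
One may picture a rubber band of length $a$ that slides along the path and can never contract by more than $\eta$.

**Lemma 4.2.** *Suppose that $(X,d)$ is non-branching, and let $0<\varepsilon\le D$. There is $\eta>0$ such that, for every $a\in[\varepsilon,D]$, any two $\eta$-taut paths that agree on $[-a,0]$ are less than $\varepsilon$ apart at time $D$.*

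*Proof.* Suppose not. By the Arzelà–Ascoli theorem, for some $a\in[\varepsilon,D]$ there are two $0$-taut paths that agree on $[-a,0]$ and differ at time $D$. The restriction of either path to any interval of length $a$ is a unit-speed geodesic.

Let $t_0<D$ be the largest time up to which the paths agree, and put $t_1=\min\{t_0+a/2,D\}$. Their restrictions to $[t_1-a,t_1]$ agree on a nontrivial initial interval, and hence coincide. This contradicts the choice of $t_0$. ∎

**Proposition 4.3.** *If $(X,d)$ is non-branching, then $c(X,d)\le2$.*

*Proof.* Interpolate the robber's moves by geodesics, with step $n$ lasting for time $\tau_n$. This gives a $1$-Lipschitz path $y$ on $[0,\infty)$. The cops can carry out any unit-speed strategy that uses only the past of $y$. A cop who comes within $\varepsilon$ of the robber during a step can stay that close until the step ends, by following his trail. It therefore suffices to show that, from any position, two cops can come within $\varepsilon$ of him in finite time. They then repeat this with $\varepsilon\to0$.

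Take $\eta$ from Lemma 4.2. The cops play in rounds, and we reset the clock to $0$ at the start of each round. Let $a$ be the distance from the first cop to the robber at that moment. If $a\le\varepsilon$, we are done.

Otherwise, define $\gamma$ on $[-a,0]$ to be a unit-speed geodesic from the first cop to the robber, and put $\gamma=y$ on $[0,D]$. At time $t$, the first cop is at $\gamma(t-a)$. The second cop selects an $\eta$-taut path $\gamma'$ that agrees with $\gamma$ on $[-a,0]$, if there is one. She walks to $\gamma'(D)$, arriving by time $D$, and waits there.

If the distance from the first cop to the robber falls to $a-\eta$ by time $D$, a new round begins at once. This can happen at most $D/\eta$ times. In a round in which it does not happen, $\gamma$ is $\eta$-taut. Then $\gamma'$ exists, and by Lemma 4.2 the second cop is within $\varepsilon$ of the robber at time $D$. ∎

## 5. Generic metrics

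The main result of this section is Theorem 5.2, which answers question (B). It follows from two propositions. We state all three results before giving the proofs.

**Definition 5.1.** A Peano continuum $X$ has the *disjoint arcs property* if every continuous map from a graph into $X$ is a uniform limit of embeddings.

Compact connected manifolds of dimension at least $3$ have this property, by general position, and so does the Hilbert cube. So does the Menger curve, which has dimension one (see Bestvina, 1988). By approximating constant maps, we see that every point of such a space is rich.

**Theorem 5.2.** *Suppose that $X$ has the disjoint arcs property. Then the metrics $d$ with*
$$
c(X,d)\le2\qquad\text{and}\qquad c_0(X,d)=\infty
$$
*form a residual subset of $\mathcal M(X)$. In particular, such metrics exist on the Menger curve and on $S^3$.*

**Proposition 5.3.** *If $X$ has the disjoint arcs property, then the non-branching metrics are residual in $\mathcal M(X)$.*

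**Proposition 5.4.** *If every point of $X$ is rich, then the metrics with $c_0(X,d)=\infty$ are residual in $\mathcal M(X)$.*

*Proof of Proposition 5.3.* By the Arzelà–Ascoli theorem, a Gromov–Hausdorff limit of compact $\varepsilon$-branching spaces is $\varepsilon$-branching. So the metrics that are not $\varepsilon$-branching form an open subset of $\mathcal M(X)$. It suffices to show that this subset is dense, and then to let $\varepsilon$ run through $1,\frac12,\frac13,\dots$. Fix $d\in\mathcal M(X)$ and $0<\delta\le\varepsilon/72$.

**(i)** We first choose a graph. Every compact geodesic space is a Gromov–Hausdorff limit of closed Riemannian surfaces (Cassorla, 1992). It is also a limit of graphs (Burago, Burago and Ivanov, 2001, §7.5), and these can be made subcubic by splitting vertices with short edges.

Approximate $(X,d)$ by a closed Riemannian surface. The surface is non-branching, by uniqueness for the geodesic equation, so no space sufficiently close to it is $\varepsilon/2$-branching. We thus obtain a connected subcubic graph $(H,\rho)$ that is not $\varepsilon/2$-branching and is as close to $(X,d)$ as we wish.

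Subdivide $H$ finely. Send its vertices to corresponding points of $X$, and its edges to geodesics. Perturb this map, first by the disjoint arcs property and then by Lemma 3.1. We may then identify $H$ with a graph $G\subset X$ such that, for some $\Lambda<\infty$,
$$
h:=d(\cdot,G)\le\delta\ \text{ on }X,\qquad |\rho-d|\le\delta\ \text{ and }\ \rho\le\Lambda d\ \text{ on }G.
$$

**(ii)** Next we change the metric. Choose $\theta>0$ so small that $L:=2+\delta/\theta\ge2\Lambda$. Put $d_1=d_w$, where $w=L$ on $\{h<\theta\}$ and $w=2$ elsewhere. We claim that
$$
d_1\ge2\rho\quad\text{on }G.\tag{5.1}
$$
A path from $a\in G$ to $b\in G$ that stays in $\{h<\theta\}$ costs at least $L\,d(a,b)\ge2\rho(a,b)$. Any other path has initial and final portions in $\{h<\theta\}$, each of length at least $\theta$. Its cost is therefore at least
$$
2d(a,b)+2\theta(L-2)=2\big(d(a,b)+\delta\big)\ge2\rho(a,b).
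$$
This proves (5.1).

Define $d'$ by (2.1). Each point can be joined to a $d$-nearest point of $G$ at cost at most $2\delta+\theta(L-2)=3\delta$. If $a$ and $b$ are such nearest points for $x$ and $y$, then $\rho(a,b)\le d(x,y)+3\delta$. Together with $d_1\ge d$ and $\rho\ge d-\delta$, this gives
$$
d-\delta\ \le\ d'\ \le\ d+9\delta.\tag{5.2}
$$

**(iii)** We now locate the $d'$-geodesics. Let $a,b\in G$ and $x\notin G$. By (2.1), there are $a',b'\in G$ such that
$$
d'(a,x)+d'(x,b)=\rho(a,a')+\big[d_1(a',x)+d_1(x,b')\big]+\rho(b',b).
$$
The term in brackets is positive and, by (5.1), is at least $2\rho(a',b')$. It therefore exceeds $\rho(a',b')$, and the whole sum exceeds $\rho(a,b)=d'(a,b)$. Hence a $d'$-geodesic with both ends in $G$ lies in $G$.

Next consider a $d'$-geodesic from $x$ to $y$, of length $\lambda$, that misses $G$. Since $d'$ agrees locally with $d_1\ge2d$ outside $G$, we have $\lambda\ge2d(x,y)$. By (5.2), also $\lambda\le d(x,y)+9\delta$. So $\lambda\le18\delta$.

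It follows that a unit-speed $d'$-geodesic on $[0,T]$, with $T>36\delta$, lies in $G$ throughout $[18\delta,T-18\delta]$.

Suppose that two geodesics on $[0,T]$ showed $d'$ to be $\varepsilon$-branching. Then $T\ge3\varepsilon/2$. Their restrictions to $[18\delta,T-18\delta]$ would be geodesics of $(G,\rho)$ that agree for a time $\varepsilon-18\delta\ge\varepsilon/2$, and that end at least $\varepsilon-36\delta\ge\varepsilon/2$ apart. This contradicts the choice of $H$. Since $\delta$ can be arbitrarily small, (5.2) completes the proof. ∎

Evasion at a fixed distance for all time can be destroyed by a small change of the metric. Evasion for a bounded time cannot, and this is the basis of the next proof.

*Proof of Proposition 5.4.* For $k\ge1$ and $\eta>0$, let $E(k,\eta)$ be the set of metrics for which there are $\eta'>0$ and step lengths $\tau_1,\dots,\tau_N$, with sum at least $1$, having the following property. From every position in which $k$ cops are at distance at least $\eta$ from the robber, he can keep each of the next $N$ gaps at least $\eta'$.

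Suppose that $d\in E(k,1/j)$ for all $k$ and $j$. For any given $k$, the robber can concatenate these strategies. The guaranteed gap at the end of each block is known in advance and determines the next block. So he can announce all his step lengths at the outset. Their sum is infinite, and he is never caught. Thus $c_0(X,d)=\infty$. It remains to show that each $E(k,\eta)$ has dense interior, which follows from the two steps below.

**(i)** *The set $E(k,\eta)$ is dense, for every $\eta>0$.* Given $d$, choose finitely many points such that every point of $X$ is within $\eta/8$ of one of them. Surround them by disjoint small balls. Since every point is rich, each ball contains a copy of $H_k$.

Apply Proposition 3.2 in each ball in turn, using the same small edge length $\ell$. By Lemma 2.5(i), all the resulting nets are stable for the final metric. If the balls are small enough, this metric is as close to $d$ as we wish. We may also assume that each support has diameter less than $\eta/4$, and that every point is within $\eta/4$ of one of the starting vertices supplied by Lemma 2.6.

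Take $\tau_1=\eta/4$, and let the robber move to such a vertex. After the cops reply, they are at least $\eta/2$ from him, and so lie outside the support of his net. He now makes $\lceil1/\ell\rceil$ steps of length $\ell$, as in Lemma 2.6. All the gaps are at least $\min\{\eta,\ell\}/2$.

**(ii)** *The set $E(k,\eta/2)$ lies in the interior of $E(k,\eta)$.* Let $d\in E(k,\eta/2)$, with data $\eta'$ and $\tau_1,\dots,\tau_N$. Suppose that $\|d'-d\|\le\sigma$, where $\sigma\le\eta/2$ and $(2N+1)\sigma\le\eta'/2$. In the game with metric $d'$, the robber runs an imaginary game with metric $d$ from the same initial position.

In step $n$, the imaginary robber follows his strategy, and the real robber moves towards him by up to $\tau_n$. The real cops then move, and each imaginary cop moves towards her real counterpart by up to $\tau_n$. A legal move in either metric has length at most $\tau_n+\sigma$ in the other. So each follower falls behind by at most $\sigma$ per step, measured in the follower's own metric. Every real gap is therefore at least $\eta'-(2N+1)\sigma\ge\eta'/2$, and $d'\in E(k,\eta)$. ∎

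*Proof of Theorem 5.2.* Intersect the residual sets of Propositions 5.3 and 5.4, and apply Proposition 4.3. The intersection is nonempty by Lemma 2.2. ∎

## 6. Various examples

We end with four examples. The first two complement Theorems 3.6 and 5.2, and the last two decide conjectures of Georgakopoulos (2023).

**Example 6.1.** *The dimension bound in (A) is sharp, and the converse of (A) is false.* Every geodesic metric on a compact surface has finite cop number (Mohar, 2024), so the number $2$ cannot be lowered. On the other hand, the one-dimensional Menger curve has rich points, and so carries a dense set of metrics with infinite cop number. On this space, as on $S^3$, every geodesic metric is a uniform limit both of metrics with $c=\infty$ and of metrics with $c\le2$.

**Example 6.2.** *Mohar's finiteness conjecture is true generically.* Consider the complete space of all compact geodesic spaces, with the Gromov–Hausdorff distance. As noted in the proof of Proposition 5.3, the spaces that are not $\varepsilon$-branching form an open set, and this set contains the dense family of closed Riemannian surfaces. By Proposition 4.3, the spaces with $c\le2$ are residual.

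**Example 6.3.** *A homogeneous space with infinite cop number.* Georgakopoulos conjectures that $c(X)<\infty$ whenever the isometries of $X$ act transitively. Let $C_j$ be a circle of length $2^{-j}$, and give $X=\prod_{j\ge1}C_j$ the supremum metric. This space is compact and geodesic, and translations act transitively on it by isometries.

Against $k$ cops, the robber uses a separate rubber band for each. He takes all steps to have length $\tau=2^{-k-2}$. For $j\le k$, he chooses his $j$th coordinate, initially and at every move, to be antipodal to the $j$th coordinate of cop $j$. These moves are legal, and every gap is at least $2^{-k-1}-\tau=\tau$. Hence $c(X)=\infty$. This is a continuous version of evasion on strong products of cycles (Neufeld and Nowakowski, 1998). We do not know whether there is a finite-dimensional counterexample.

**Example 6.4.** *Finite simplicial complexes have finite catch number.* Let $X$ be a finite connected complex of dimension $n$. Give it the length metric induced by the Euclidean distance between barycentric coordinates on each simplex. Georgakopoulos conjectures that $c_0(X)<\infty$ when $X$ is a manifold. We show that this holds for every $X$.

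Define $f:X\to\mathbb R^{n+1}$ by listing the nonzero barycentric coordinates in decreasing order, followed by zeros. Sorting does not increase Euclidean distance, so $f$ is $1$-Lipschitz. It maps each simplex $C$ of the barycentric subdivision, with its Euclidean metric, isometrically onto a convex set. Let $g_C:\mathbb R^{n+1}\to X$ be the nearest-point projection onto $f(C)$, followed by the inverse of $f|_C$. Then $g_C$ is $1$-Lipschitz, and $g_C(f(y))=y$ for $y\in C$.

Place $n+2$ imaginary cops at the vertices of a simplex that contains $f(X)$ in its interior. For each $C$, assign $n+2$ real cops to walk to their images under $g_C$, and thereafter to copy them. If an imaginary cop reaches $f(y)$, where $y$ is the robber's position, then her copy in a simplex containing $y$ catches him.

The imaginary cops use the parallel pursuit of Pshenichnyi (1976). Once all the copies are in place, write the imaginary positions as $f(y)+a_ie_i$, with $a_i>0$ and unit vectors $e_i$. The $e_i$ will be kept fixed. They positively span $\mathbb R^{n+1}$, so there is $\kappa\in(0,1]$ with
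$$
\sum_i\langle v,e_i\rangle_+\ge\kappa|v|\qquad\text{for all }v.
$$
Suppose that $f(y)$ moves by $v$ in a step of length $\tau$. Then $|v-be_i|\le\tau$ whenever
$$
0\le b\le2\langle v,e_i\rangle_++\tau-|v|,
$$
so cop $i$ can reduce $a_i$ by any such $b$. Hence either some $a_i$ reaches $0$, or $\sum_ia_i$ falls by at least $\kappa\tau$. Since the step lengths have infinite sum, the robber is caught.

## Appendix A. Graphs without cusps

In this appendix we prove Lemma 3.1. Fix $d\in\mathcal M(X)$, and write $B(p,r)$ for a closed ball.

**Definition A.1.** A graph $\Gamma\subset X$, possibly disconnected, is *tame* if its edges are geodesics and there are $\Lambda,r>0$ such that any two points of $\Gamma$ at distance $t<r$ are joined in $\Gamma$ by a path of length at most $\Lambda t$.

Subdividing edges and adding isolated vertices preserve tameness. So does passing to a subgraph, because a sufficiently short arc of $\Gamma$ uses only edges that contain one of its endpoints in their interiors.

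**Lemma A.2.** *Let $\Gamma$ be tame, let $U$ be a connected open set, and let $p,q\in\Gamma\cap U$. There is a tame graph $\Gamma'\supset\Gamma$ such that $p$ and $q$ are joined by a path in $\Gamma'\cap U$.*

*Proof.* Take a path from $p$ to $q$ in $U$, and add a fine chain of its points to $\Gamma$ as vertices. Treating consecutive points in turn, we may assume that $d(p,q)\le\theta$ and $B(p,6\theta)\subset U$ for some $\theta>0$. Subdivide $\Gamma$ into edges shorter than $\theta$. Let $\Gamma_0$ be the subgraph formed by the vertices and closed edges that meet $B(p,5\theta)$. Then $\Gamma_0\subset U$.

Let $A$ be the component of $p$ in $\Gamma_0$. If $q\in A$, we are done. Otherwise, choose $a\in A$ and $b\in\Gamma_0\setminus A$ to minimize
$$
d(a,b)+\tfrac12d(p,a).
$$
The minimum is at most $\theta$. So a geodesic $\alpha$ from $a$ to $b$ has length at most $\theta$ and lies in $B(p,3\theta)$.

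Let $x\in\alpha$. By minimality, $d(x,b')\ge d(x,b)$ for $b'\in\Gamma_0\setminus A$. For $a'\in A$, minimality gives
$$
d(x,a')\ \ge\ d(x,a)-\tfrac12d(a,a')\ \ge\ \tfrac12d(x,a)-\tfrac12d(x,a').
$$
The points of $\Gamma\setminus\Gamma_0$ are at least $2\theta$ from $x$. Consequently,
$$
d(x,\Gamma)\ \ge\ \tfrac13\min\{d(x,a),d(x,b)\}.
$$

Thus $\alpha$ meets $\Gamma$ only at its ends. Moreover, if $y\in\Gamma$ and $d(x,y)=t$, then $x$ is within $3t$ of an end of $\alpha$, and that end is within $4t$ of $y$. Hence $\Gamma\cup\alpha$ is tame.

Replace $\Gamma$ and $\Gamma_0$ by their unions with $\alpha$. This reduces the number of components of $\Gamma_0$, so after finitely many repetitions $p$ and $q$ lie in the same component. ∎

*Proof of Lemma 3.1.* Let $\varphi:H\to X$ be an embedding. Subdivide $H$ so that it is simple and the images of its edges are small. Cut each edge $e=uv$ into thirds, and denote the images of the two cut points by $p_{u,e}$ and $p_{v,e}$.

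Let $U_e$ be a thin connected open neighbourhood of the image of the middle third of $e$. Let $U_v$ be a thin connected open neighbourhood of the image of the thirds that contain $v$. We may assume that the $U_v$ are pairwise disjoint, that the $U_e$ are pairwise disjoint, and that $U_e$ meets $U_v$ only if $v$ is an end of $e$.

Start with the graph consisting of the isolated points $p_{v,e}$, and apply Lemma A.2 repeatedly. We obtain a tame graph with connected subgraphs $\Gamma_v\subset U_v$ and $\Gamma_e\subset U_e$, such that $p_{v,e}\in\Gamma_v\cap\Gamma_e$ whenever $v$ is an end of $e$.

For each edge $e=uv$, choose an arc in $\Gamma_e$ from $\Gamma_u$ to $\Gamma_v$ that meets these two subgraphs only at its ends. The chosen arcs are disjoint, and at most three of them end on any $\Gamma_v$. Their ends can be joined to a single point of $\Gamma_v$ by arcs in $\Gamma_v$, possibly trivial, that have only this point in common.

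The union of all these arcs is a tame copy of $H$. Let $\psi$ parametrize it, proportionally to arc length on each edge. Since $\psi(e)\subset U_u\cup U_e\cup U_v$ for $e=uv$, the map $\psi$ can be made as close to $\varphi$ as we wish. Tameness gives the inequality $\rho(a,b)\le\Lambda\,d(\psi(a),\psi(b))$ when $d(\psi(a),\psi(b))$ is small. Since $H$ has finite diameter, the inequality holds for all pairs after $\Lambda$ is increased. ∎
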